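\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Mc}{\ensuremath{\widetilde{\mathfrak M}_c}}
\newcommand{\C}{\tilde C}
\newcommand{\Ut}{U^{\text{\th}}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{The Structure of Dimensional Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lie--Kolchin--Mal'cev theorem for groups of finite integer dimension whose definable sections are \Mc, and describe the pseudofinite ones in every dimension. Up to dimension zero, they are nilpotent-by-reductive, the reductive quotient being a central extension of a product of simple groups of Lie type. The dimension may be coarse, so the results apply to superrosy groups of any rank.
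\end{abstract}

\maketitle

\section*{Introduction}
Wagner \cite{Wa} showed that a pseudofinite group of dimension $2$ whose definable sections are \Mc\ has a soluble subgroup of dimension $2$. We shall see that in any finite integer dimension such a group is built like an algebraic group. It has definable subgroups $N\le Z\le G_0$, with $G_0$ of full dimension, such that $N$ is nilpotent and normal in $G_0$, the group $Z/N$ is central in $G_0/N$, and $G_0/Z$ is a direct product of simple groups of Lie type (Theorem \ref{t:psf}). The part of this statement which concerns $N$ and $Z$ needs neither the classification of finite simple groups nor, for soluble groups, pseudofiniteness (Theorem \ref{t:main}). For instance, a soluble group of finite $SU$-rank is virtually nilpotent-by-abelian. For asymptotic classes of finite groups we obtain an analogue of the theorem of Larsen and Pink \cite{LP}.

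Soluble groups of finite Morley rank were treated by Zilber and Nesin \cite{Zi,Ne}, and $o$-minimal ones by Edmundo \cite{Ed}. In those settings there are connected components, and sets of dimension zero are finite; we assume neither. For pseudofinite groups, the earlier results we know concern simple groups \cite{Wi}, small dimension \cite{EJMR,Wa,KW}, or the solubility of the radical \cite{MT,Mi}, the last most recently for all \Mc-groups by Hempel and Karhum\"aki \cite{HK}. Our description stops at $N$, about which we prove nothing beyond nilpotency. We also do not settle whether an arbitrary infinite group of fine finite dimension has an infinite abelian subgroup, and this is why Theorem \ref{t:main} carries a hypothesis.

\section{Dimension}
We work in a sufficiently saturated model, and \emph{definable} means interpretable with parameters. As in \cite[Definition 1.1 and Remark 1.2]{Wa}, every non-empty definable set $X$ has a dimension $\dim(X)\in\mathbb N\cup\{\infty\}$, subject to the following conditions.
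\begin{itemize}
\item Finite sets have dimension $0$.
\item $\dim(X\cup Y)=\max\{\dim(X),\dim(Y)\}$.
\item Let $f:X\to Y$ be a definable surjection. If all fibres have dimension at least $d$, then $\dim(X)\ge\dim(Y)+d$. If all have dimension at most $d$, then $\dim(X)\le\dim(Y)+d$.
\end{itemize}
The dimension is \emph{fine} if all sets of dimension $0$ are finite. A \emph{dimensional group} is a definable group of finite dimension. It is \emph{pseudofinite} if the ambient structure is, and then we take our model to be an ultraproduct of finite structures.

\begin{example}[{\cite[Example 1.5]{Wa}}]\label{e:ranks}
Finite $SU$-rank, finite $\Ut$-rank and $o$-minimal dimension are fine dimensions. The coefficient of $\omega^\alpha$ in the $\Ut$-rank is a dimension on the sets of rank less than $\omega^{\alpha+1}$, which in general is not fine.
\end{example}

\begin{definition}
A definable set of finite dimension is \emph{negligible} if its dimension is $0$, and \emph{broad} otherwise. A definable subgroup $H$ of a dimensional group $G$ is \emph{wide} in $G$ if $\dim(H)=\dim(G)$. A \emph{definable section} of $G$ is a quotient of one definable subgroup by another.
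\end{definition}

\begin{remark}
We shall use the following consequences of the axioms without comment.
\begin{itemize}
\item Dimension is preserved by definable bijections, and is additive on products.
\item $\dim(G)=\dim(H)+\dim(G/H)$. So in a definable action a stabiliser is wide iff the orbit is negligible.
\item If $H$ is wide in $G$ and $X\le G$ is definable, then $H\cap X$ is wide in $X$. In particular, finite intersections of wide subgroups are wide.
\item Images and preimages of wide subgroups under definable epimorphisms are wide.
\item In fine dimension, wide means of finite index.
\end{itemize}
\end{remark}

\begin{definition}
A dimensional group $L$ is \emph{semisimple} if no wide subgroup of $L$ normalises a non-trivial abelian subgroup of $L$. It is \emph{reductive} if $L/Z(L)$ is semisimple.
\end{definition}

A semisimple group has no non-trivial soluble normal subgroup, and no non-trivial element with wide centraliser. In particular, if $Z$ is definable and central in $L$ and $L/Z$ is semisimple, then $Z=Z(L)$.

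\begin{remark}\label{r:definable}
If a definable subgroup $H\le L$ normalises an abelian subgroup containing $a$, then $Z(C_L(a^H))$ is a definable abelian subgroup which contains $a$ and is normalised by $H$. So semisimplicity can be tested on definable abelian subgroups.
\end{remark}

\begin{lemma}\label{l:closure}
The classes of semisimple and of reductive groups are closed under wide subgroups and under definable subdirect products of finitely many factors.
\end{lemma}
\begin{proof}
For semisimple groups the first assertion is clear. The second holds because a non-trivial abelian subgroup of a subdirect product has a non-trivial projection, and wide subgroups project to wide subgroups.

If $H$ is wide in a reductive group $L$, then $H/(H\cap Z(L))$ is isomorphic to a wide subgroup of $L/Z(L)$. If $L$ is a subdirect product of reductive groups $L_i$, and $Z=L\cap\prod_iZ(L_i)$, then $Z$ is central and $L/Z$ is a subdirect product of the $L_i/Z(L_i)$.
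\end{proof}

\section{Wide Centralisers}
A group is \Mc\ if, in a saturated model, it has no infinite descending chain of centralisers of finite tuples, each of infinite index in the preceding one. We call a definable group \emph{hereditarily} \Mc\ if all its definable sections are \Mc. This is automatic for a dimensional group if the dimension is fine, and it holds in every rosy theory \cite[Proposition 1.4]{EKP}.

For subgroups $X$ and $Y$ of some group, $\C_X(Y)$ is the group of all $x\in X$ such that $C_Y(x)$ has finite index in $Y$.

\begin{fact}\label{f:almost}
Let $X$ and $Y$ be definable normal subgroups of a definable \Mc-group $H$.
\begin{enumerate}
\item For any subgroup $U$ of $H$, the finite indices $|U:C_U(h)|$ with $h\in H$ are bounded \cite[Lemma 4.4]{Wa}. In particular $\C_X(Y)$ is definable.
\item If $\C_X(Y)$ has finite index in $X$, then $\C_Y(X)$ has finite index in $Y$ \cite{He}, \cite[Fact 4.7]{Wa}.
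\item The group $[\C_X(Y),\C_Y(X)]$ is finite \cite{He}, \cite[Corollary 4.9]{Wa}.
\end{enumerate}
\end{fact}

\begin{definition}
For definable subgroups $X$ and $Y$ of a dimensional group, put
$$C^*_X(Y)=\{x\in X: C_Y(x)\text{ is wide in }Y\}.$$
\end{definition}

This is a subgroup of $X$. We have not assumed dimension to be definable, so its definability needs proof.

\begin{lemma}\label{l:wide}
Let $X$ and $Y$ be definable normal subgroups of a dimensional \Mc-group $H$. Then $C^*_X(Y)$ is a definable normal subgroup of $H$. Moreover, there is a wide subgroup $Y_1$ of $Y$, normal in $H$, such that $[C^*_X(Y),Y_1]$ is finite.
\end{lemma}
\begin{proof}
Put $X_1=C^*_X(Y)$; it is clearly normal. By the \Mc-condition there is a finite tuple $\bar x$ in $X_1$ such that, for $Y_0=C_Y(\bar x)$, all indices $|Y_0:C_{Y_0}(x)|$ with $x\in X_1$ are finite. They are bounded by Fact \ref{f:almost}(1), so the $H$-conjugates of $Y_0$ are uniformly commensurable. By Schlichting's Theorem \cite[Theorem 4.2.4]{WaS} there is a definable subgroup $Y_2\le Y$ which is normal in $H$ and commensurable with $Y_0$.

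As $Y_0$ is wide in $Y$, so is $Y_2$. Hence $X_1=\C_X(Y_2)$, and $X_1$ is definable. Put $Y_1=\C_{Y_2}(X_1)$. It has finite index in $Y_2$ by Fact \ref{f:almost}(2), and $[X_1,Y_1]$ is finite by Fact \ref{f:almost}(3).
\end{proof}

\begin{lemma}\label{l:symmetry}
Under the same hypotheses, $C^*_X(Y)$ is wide in $X$ iff $C^*_Y(X)$ is wide in $Y$.
\end{lemma}
\begin{proof}
Project the set of commuting pairs in $X\times Y$ to $X$. The fibres have dimension $\dim(Y)$ over the definable set $C^*_X(Y)$, and at most $\dim(Y)-1$ elsewhere. So $C^*_X(Y)$ is wide iff the set of commuting pairs has dimension $\dim(X)+\dim(Y)$. The latter condition is symmetric.
\end{proof}

\begin{lemma}\label{l:fba}
Let $L$ be a dimensional \Mc-group, and $Z=C^*_L(L)$. If $Z$ is broad, or if $L/Z$ is not semisimple, then some wide subgroup of $L$ normalises a broad definable finite-by-abelian subgroup.
\end{lemma}
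\begin{proof}
It is enough to find a broad definable subgroup $B$ with wide normaliser and $B=C^*_B(B)$, for then Lemma \ref{l:wide} applies in $N_L(B)$ with $X=Y=B$. If $Z$ is broad, take $B=Z$.

Otherwise, by Remark \ref{r:definable} there is a definable $B>Z$ with wide normaliser such that $B/Z$ is abelian. Since $B'\le Z$, the conjugacy classes of $B$ are negligible, and $B=C^*_B(B)$. If $B$ were negligible, its elements would have wide centralisers in $N_L(B)$, whence $B\le Z$. So $B$ is broad.
\end{proof}

\begin{lemma}\label{l:extraspecial}
A broad definable finite-by-abelian group $A$ has a broad definable characteristic subgroup $Q$ which is either abelian, or a $q$-group of finite exponent and of class $2$ for some prime $q$. In the second case $Q$ has an infinite elementary abelian subgroup.
\end{lemma}
\begin{proof}
Replacing $A$ by $C_A(A')$, we may assume that $A'$ is central, of order $m$, say. Then all $m$-th powers are central. If $Z(A)$ is broad we are done.

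If not, the endomorphism $x\mapsto x^m$ of $A/A'$ has negligible image, and hence broad kernel. The preimage of this kernel in $A$ is nilpotent of finite exponent, and we let $Q$ be a broad Sylow subgroup of it. A maximal abelian normal subgroup of $Q$ is self-centralising, and thus infinite. As it has finite exponent, its elements of order at most $q$ form an infinite group.
\end{proof}

\section{Fields}
\subsection{Automorphisms}
Hrushovski \cite{Hr} showed that a superstable field has no infinite definable group of automorphisms. In fine dimension Wagner \cite[Proposition 3.14]{Wa} excludes infinite families of automorphisms, provided that the field has infinitely many absolutely algebraic elements. That hypothesis can fail for pseudofinite fields. For abelian groups of automorphisms we shall need neither it nor fineness.

\begin{theorem}\label{t:aut}
Let $K$ be a broad definable field, and $\Phi$ a dimensional group acting definably and faithfully on $K$ by automorphisms. Then the finite subgroups of $\Phi$ have order at most $\dim(K)$, and the definable finite-by-abelian subgroups of $\Phi$ are negligible.
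\end{theorem}
\begin{proof}
If a subgroup of order $m$ has fixed field $k$, then $[K:k]=m$ and $\dim(K)=m\dim(k)$. This proves the first assertion. By Lemma \ref{l:extraspecial} it remains to obtain a contradiction when $\Phi$ is broad and abelian. Let $\Lambda$ be the group algebra of $\Phi$ over the prime field of $K$. It acts on $K^+$ by commuting definable endomorphisms.

\begin{claim}
Let $V\le K^+$ be broad, definable and $\Phi$-invariant, and let $t\in\Lambda$ be non-zero. Then there is $s\in\Lambda$ with $st\ne0$ and $\dim(sV)<\dim(V)$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $\Theta\subset\Phi$ be the support of $t$, and $D=\Theta\Theta^{-1}$.

Suppose first that all orbits in $V$ are negligible. Then $\{(\sigma,v)\in\Phi\times V:\sigma v=v\}$ has dimension $\dim(\Phi)+\dim(V)$. As $D$ is finite and $\Phi$ is broad, there is $\sigma\notin D$ such that $C_V(\sigma)$ is wide in $V$. Take $s=\sigma-1$. Then $sV$ is negligible, and $st\ne0$ since $\sigma\Theta\cap\Theta=\emptyset$.

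Now suppose that $v\in V$ has a broad orbit. Put $m=\dim(V)+1$ and
$$X=\{(\sigma_1,\dots,\sigma_m)\in\Phi^m:\sigma_i\sigma_j^{-1}\notin D\text{ for }i\ne j\}.$$
Then $\dim(X)=m\dim(\Phi)>\dim(V)$, so the map $\bar\sigma\mapsto\sum_i\sigma_iv$ from $X$ to $V$ has an infinite fibre. Some coordinate, say the first, takes infinitely many values on this fibre. We can therefore choose $\bar\tau$ and then $\bar\sigma$ in it with $\sigma_1\notin\bigcup_j\tau_jD$. Take $s=\sum_i\sigma_i-\sum_j\tau_j$.

The set $\sigma_1\Theta$ is disjoint from all $\tau_j\Theta$, and from $\sigma_i\Theta$ for $i\neq1$. Hence $st\ne0$. Moreover $sv=0$, so by commutativity $s$ annihilates the whole orbit of $v$. Thus $\dim(sV)<\dim(V)$.
\end{proof}

Starting from $t=1$, and applying the claim to $V=tK$ for as long as this is broad, we find $t\ne0$ such that $tK$ is negligible. Write $t=\sum_{i\le r}n_i\sigma_i$, with distinct $\sigma_i$ and non-zero $n_i$. By Dedekind's Lemma there are $\lambda_1,\dots,\lambda_r\in K^\times$ such that the matrix $(\sigma_i(\lambda_j))$ is invertible. Since $\ker t$ is wide in $K^+$, there is a non-zero $x\in\bigcap_j\lambda_j^{-1}\ker t$. Then
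$$\sum_i\sigma_i(\lambda_j)\,n_i\sigma_i(x)=t(\lambda_jx)=0\qquad\text{for all }j.$$
So $n_i\sigma_i(x)=0$ for all $i$, which is absurd.
\end{proof}

\subsection{Linearisation}
Next we need a version of Zilber's field theorem. For fine dimension see Deloro and Wagner \cite{DW}; Invitti has studied non-connected modules in that setting. The argument below follows the usual lines, and the definition of the field of fractions is that of \cite[Proposition 3.6]{Wa}.

\begin{definition}
Let $V$ be a definable abelian normal subgroup of a dimensional \Mc-group $H$, written additively, and put $L=H/C_H(V)$. We call $V$ \emph{irreducible} if $L$ is broad and
\begin{itemize}
\item[(a)] $C_V(g)$ is not wide in $V$ for any $g\in L\setminus\{1\}$;
\item[(b)] every non-zero definable subgroup of $V$ which is invariant under a wide subgroup of $L$ is wide in $V$.
\end{itemize}
\end{definition}

\begin{remark}\label{r:free}
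In this situation $V$ is broad by (a). If $g\in L\setminus\{1\}$ has wide centraliser in $L$, then $C_V(g)=0$ by (a) and (b).
\end{remark}

\begin{proposition}\label{p:linear}
Let $V$ be irreducible, and $A$ a broad definable abelian subgroup of $L$ whose normaliser $M$ is wide. Then there is a broad definable field $K$ on which $M$ acts definably by automorphisms, with kernel $C_L(A)$. Moreover, $M$ acts faithfully and semilinearly on a $K$-vector space of finite linear dimension, and $A$ acts on it by scalars.
\end{proposition}
\begin{proof}
We apply Lemmas \ref{l:wide} and \ref{l:symmetry} in the preimage of $M$ in $H$. They show that $C^*_V(A)$ is definable and $M$-invariant, and that it is not wide, since $C^*_A(V)=1$ by (a). So it is zero by (b). Consequently
\begin{equation}\tag{$*$}
\text{every negligible definable $A$-invariant subgroup of $V$ is zero.}
\end{equation}
Let $S$ be the ring of endomorphisms of $V$ generated by $A$. It is commutative.

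\begin{claim}
Every non-zero element of $S$ is injective.
\end{claim}
\begin{proof}[Proof of Claim]
Among the non-zero subgroups of $V$ which are finite intersections of kernels of elements of $S$, including $V$ itself, choose $W$ of minimal dimension. It is broad by $(*)$. If $s\in S$ is not injective on $W$, then $W\cap\ker s$ is wide in $W$. So $sW$ is negligible, and $sW=0$ by $(*)$. Let $P$ be the annihilator of $W$ in $S$. We have shown that the elements outside $P$ are injective on $W$, and clearly $W=\bigcap_{s\in P}\ker s$.

Consider distinct $M$-conjugates $W_1,\dots,W_m$ of $W$, with annihilators $P_1,\dots,P_m$. If $P_i\subseteq P_j$, then $W_j\le W_i$. So no element of $P_j$ is injective on $W_i$, whence $P_j=P_i$ and $i=j$. Given $i$, we can thus choose $s_j\in P_j\setminus P_i$ for every $j\ne i$. The product of the $s_j$ is injective on $W_i$ and annihilates the other $W_j$. Therefore the sum of the $W_i$ is direct, and $m\le\dim(V)$.

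It follows that the stabiliser of $W$ has finite index in $M$, and $W$ is wide by (b). For $s\in P$ the image $sV$ is then negligible, and hence zero. So $P=0$ and $W=V$.
\end{proof}

In particular $S$ is a domain; let $K$ be its field of fractions. Fix a non-zero $v\in V$, and identify $s\in S$ with $sv\in V$. The set $S_k$ of sums of $k$ elements of $\pm A\cup\{0\}$ is then a definable subset of $V$, on which the ring operations and conjugation by $M$ are definable. Choose $k$ such that $d=\dim(S_k)$ is maximal. Note that $d\ge\dim(A)>0$.

For non-zero $s,s'\in S$, the map $(x,y)\mapsto sx-s'y$ sends $S_k^2$ into some $S_\ell$. As $2d>d$, it is not injective. So $sx=s'y$ for some non-zero $x,y\in S_{2k}$. Every element of $K$ is therefore a quotient of two elements of $S_{2k}$. This makes $K$ a broad definable field, on which $M$ acts definably by conjugation, with kernel $C_L(A)$.

By the claim, $V$ embeds into $K\otimes_SV$, and $M$ acts semilinearly on this space. If $v_1,\dots,v_r\in V$ are linearly independent over $K$, then $Av_1+\dots+Av_r$ has dimension $r\dim(A)$. So $r\le\dim(V)$.
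\end{proof}

\section{Reductive Quotients}
\begin{definition}
A dimensional group $G$ is \emph{admissible} if it is hereditarily \Mc\ and one of the following holds:
\begin{enumerate}
\item $G$ is pseudofinite;
\item $G$ is soluble;
\item the dimension is fine, and every infinite definable section of $G$ has an infinite abelian subgroup.
\end{enumerate}
\end{definition}
Definable sections of admissible groups are admissible. Case (3) includes groups of finite Morley rank and $o$-minimal groups.

\begin{lemma}\label{l:negligible}
An admissible group $\Phi$ which acts definably and faithfully by automorphisms on a broad definable field is negligible.
\end{lemma}
\begin{proof}
Suppose that $\Phi$ is broad. By Theorem \ref{t:aut} it suffices to find a broad definable finite-by-abelian subgroup. In case (1) the group $\Phi$ is abelian, because the automorphisms of a finite field commute. In case (2) we use Lemma \ref{l:fba}, as a non-trivial soluble group is not semisimple. In case (3) there is an infinite abelian subgroup. Since finite subgroups have bounded order, it contains an element $\sigma$ of infinite order, and we take $Z(C_\Phi(\sigma))$.
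\end{proof}

\begin{proposition}\label{p:reductive}
Let $V$ be an irreducible subgroup of an admissible group $H$. Then $L=H/C_H(V)$ has a wide reductive subgroup.
\end{proposition}
\begin{proof}
By Proposition \ref{p:linear} and Lemma \ref{l:negligible},
\begin{equation}\tag{$\dagger$}
\begin{gathered}
\text{a broad definable abelian subgroup of $L$}\\
\text{with wide normaliser has wide centraliser.}
\end{gathered}
\end{equation}

\emph{Suppose first that there is such a subgroup $A$.} Then $L_1=C_L(A)$ is wide, and it is a linear group by Proposition \ref{p:linear}. Linear groups satisfy the descending chain condition on centralisers. So the centraliser $L_2$ of $C^*_{L_1}(L_1)$ in $L_1$ is the centraliser of finitely many of its elements, and is wide. Put $Z=Z(L_2)$. Then $Z=C^*_{L_2}(L_2)$, and $Z$ is broad as it contains $A$.

Now apply Proposition \ref{p:linear} to $Z$. It represents $L_2$ as a linear group of some degree $r$, in which $Z$ consists of scalars. Taking determinants, we see that a commutator of elements of $L_2$ which lies in $Z$ is an $r$-th root of unity.

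We show that $L_2/Z$ is semisimple. Let $B/Z$ be a definable abelian subgroup, normalised by a wide subgroup $L_3$ of $L_2$. Then $B'$ is finite, so every element of $B$ has a centraliser of finite index in $B$. By the chain condition $Z(B)$ has finite index in $B$. But $Z(B)$ contains $Z$ and is normalised by $L_3$, so $Z(B)=Z$ by $(\dagger)$. Thus $B/Z$ is finite, and is centralised by a definable subgroup $L_4$ of finite index in $L_3$. For $b\in B$, the commutators $[b,g]$ with $g\in L_4$ lie in $Z$, and so take at most $r$ values. Hence $b$ has wide centraliser, and $B=Z$. So $L_2$ is reductive.

\emph{Suppose now that there is no such subgroup $A$.}

\begin{claim}
No broad definable finite-by-abelian subgroup of $L$ has wide normaliser.
\end{claim}
\begin{proof}[Proof of Claim]
Otherwise Lemma \ref{l:extraspecial} yields a $q$-group $Q$ with wide normaliser, such that $Q'$ is finite and non-trivial, and $Q$ has an infinite elementary abelian subgroup. An element $z\in Q'$ of order $q$ has wide centraliser, so $C_V(z)=0$ by Remark \ref{r:free}. As $z$ has non-trivial fixed points on every non-trivial finite $q$-group on which it acts, $V$ has no $q$-torsion.

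Let $E\le Q$ be elementary abelian of rank $\dim(V)+1$. Let $e_\chi$ run through the primitive idempotents of the group algebra $\mathbb QE$. Then $|E|e_\chi\in\mathbb ZE$, and we put $V_\chi=|E|e_\chi V$. The group $E$ acts on each $V_\chi$ through a quotient of order at most $q$. Since $V$ has no $q$-torsion, the sum of the $V_\chi$ is direct, and it contains the wide subgroup $|E|V$. At most $\dim(V)$ of the $V_\chi$ are broad, so some non-trivial element of $E$ centralises all the broad ones. Their sum is wide, contradicting (a).
\end{proof}

By Lemma \ref{l:fba}, the group $Z=C^*_L(L)$ is negligible and $L/Z$ is semisimple. Since $L$ is broad, it cannot be soluble.

Let us check that $C_L(Z)$ is wide. This is clear in fine dimension, where $Z$ is finite. In the pseudofinite case, $Z$ acts freely on $V$ by Remark \ref{r:free}, and so is an ultraproduct of finite Frobenius complements. By a theorem of Zassenhaus these have metacyclic subgroups of bounded index \cite[\S18]{Pa}, and hence have a bounded number of generators. Thus $C_L(Z)$ is the centraliser of finitely many elements of $Z$, and is wide.

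Finally, $Z\cap C_L(Z)$ is central in $C_L(Z)$, and the quotient is isomorphic to a wide subgroup of $L/Z$. So $C_L(Z)$ is reductive.
\end{proof}

\begin{theorem}\label{t:main}
An admissible group $G$ has a wide subgroup $G_0$, with a definable nilpotent normal subgroup $N$, such that $G_0/N$ is reductive. Moreover:
\begin{enumerate}
\item The centre of $G_0/N$ embeds definably into a product of at most $\dim(G)$ abelian groups, each of which acts freely on a non-trivial definable abelian group.
\item If $G_0/N$ is broad and abelian, there is a broad definable field.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a wide subgroup $H$ of $G$, and a finite series of definable normal subgroups from $1$ to $H$, with as many broad factors as possible. Then every broad factor $V$ is \emph{minimal}, in the sense that a definable subgroup of $V$ which is invariant under a wide subgroup $H_1$ of $H$ is negligible or wide. Indeed, otherwise we could insert its preimage into the series and intersect all terms with $H_1$. This preserves their dimensions, and produces one more broad factor.

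We shall refine the series by definable normal subgroups of $H$. At each step a broad factor $V$ is replaced by a wide subgroup or by a quotient modulo a negligible subgroup, which creates only negligible new factors. Such a step preserves minimality. It also preserves the group $C^*_H(V)$ of elements of $H$ whose centraliser in $V$ is wide. Lemmas \ref{l:wide} and \ref{l:symmetry} will be applied in quotients of $H$.

\begin{claim}
After refinement, for every factor $V$ the group $H/C_H(V)$ has a wide reductive subgroup.
\end{claim}
\begin{proof}[Proof of Claim]
Let $V$ be a broad factor. By minimality $X=C^*_V(V)$ is negligible or wide.

\emph{Case 1: $X$ is negligible.} Replacing $V$ by $V/X$, we may assume $C^*_V(V)=1$. Then $V$ embeds as a self-centralising normal subgroup into $L=H/C_H(V)$. The normal subgroup $C^*_L(V)$ meets $V$ trivially, so it centralises $V$ and is trivial.

We show that $L$ is semisimple. Let $B\le L$ be abelian and normalised by a wide subgroup $L_1$. Put $V_1=V\cap L_1$, which is wide in $V$. Then $[B,V_1]\le B\cap V$. For $a\in B\cap V$, the abelian group $Z(C_V(a^{L_1}))$ is definable and $L_1$-invariant. If it is wide, then so is $C_V(a)$. If it is negligible, then so is $a^{V_1}$, and again $C_V(a)$ is wide. Hence $B\cap V=1$. It follows that $B$ centralises $V_1$, and $B\le C^*_L(V)=1$.

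\emph{Case 2: $X$ is wide.} By Lemma \ref{l:wide} there is a wide $H$-invariant $Y\le V$ such that $[X,Y]$ is finite. Replacing $V$ by $(X\cap Y)/(X\cap Y)'$, we may assume that $V$ is abelian.

Put $C=C^*_H(V)$. By Lemma \ref{l:wide} there is a wide $H$-invariant $V_1\le V$ such that $[C,V_1]$ is finite. Replacing $V$ by $V_1/[C,V_1]$, we may assume $C=C_H(V)$. If $C$ is wide in $H$, the trivial subgroup of $H/C$ is wide, and we are done.

Otherwise $C^*_V(H)$ is not wide by Lemma \ref{l:symmetry}. So it is negligible, and we factor it out. Then $C^*_V(H)=0$, and we still have $C_H(V)=C^*_H(V)=C$. The second statement is condition (a). The first implies that no non-zero negligible subgroup of $V$ is invariant under a wide subgroup of $H$, which together with minimality gives (b). So $V$ is irreducible, and Proposition \ref{p:reductive} applies.

It remains to treat the negligible factors, including those which we have created. For such a factor $V$ we have $V=C^*_V(H)$. By Lemma \ref{l:wide} there is a wide normal subgroup $H_1$ of $H$ such that $F=[V,H_1]$ is finite. We split $V$ into $F$ and $V/F$. Both are centralised by the wide subgroup $C_{H_1}(F)$.
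\end{proof}

For each factor $V$, take the preimage in $H$ of the subgroup given by the claim, choosing the trivial subgroup whenever $C_H(V)$ is wide. Let $G_0$ be the intersection of these preimages, and let $N$ be the centraliser in $G_0$ of all the factors. Then $G_0$ is wide, and $N$ is nilpotent since it centralises the factors of a normal series. The quotient $G_0/N$ is a subdirect product of the groups $G_0/C_{G_0}(V)$. These are reductive by Lemma \ref{l:closure}, and hence so is $G_0/N$.

The group $G_0/C_{G_0}(V)$ is trivial, or broad and semisimple, unless $V$ is irreducible. There are at most $\dim(G)$ irreducible factors $V$, and for these the centre of $G_0/C_{G_0}(V)$ acts freely on $V$ by Remark \ref{r:free}. This proves (1). If $G_0/N$ is broad and abelian, it induces a wide abelian group on some irreducible factor, and Proposition \ref{p:linear} gives (2).
\end{proof}

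As a soluble reductive group is abelian, we obtain the Lie--Kolchin--Mal'cev theorem.

\begin{corollary}\label{c:LKM}
A soluble dimensional group which is hereditarily \Mc\ has a wide subgroup whose derived subgroup is nilpotent. It has a wide nilpotent subgroup unless there is a broad definable field.\qed
\end{corollary}

\begin{corollary}\label{c:fine}
In fine dimension, a soluble dimensional group is virtually nilpotent-by-abelian. It is virtually nilpotent unless there is an infinite definable field. This applies in particular to soluble groups of finite $SU$-rank or finite $\Ut$-rank.\qed
\end{corollary}

\section{Pseudofinite dimensional groups}
We now use the classification of finite simple groups to identify the semisimple quotient. The analysis of the socle is familiar from \cite{Wi} and from the proof of \cite[Theorem 5.1]{Wa}; what has to be added is the control of outer automorphisms. Groups of Lie type may be twisted.

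\begin{fact}\label{f:Lie}
Fix a Lie type, and let $T$ be an infinite ultraproduct of finite simple groups of this type.
\begin{enumerate}
\item There is $b<\omega$ such that for all $x\in T\setminus\{1\}$, every element of $T$ is a product of at most $b$ conjugates of $x^{\pm1}$ \cite{LL}.
\item $T$ is a simple group of Lie type over a pseudofinite field \cite{Po}. It is bi-interpretable over parameters with this field, equipped with an automorphism in the case of the Suzuki and Ree groups \cite{Ry}.
\item An automorphism of a finite simple group of Lie type is a product of an inner, a diagonal, a field and a graph automorphism. The groups of outer diagonal and of graph automorphisms have order bounded in terms of the type \cite[Theorems 2.5.1 and 2.5.12]{GLS}.
\end{enumerate}
\end{fact}

\begin{proposition}\label{p:socle}
A pseudofinite semisimple \Mc-group $H$ has a wide normal subgroup which is a direct product of finitely many broad definable simple groups of Lie type over pseudofinite fields.
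\end{proposition}
\begin{proof}
Write $H$ as an ultraproduct of finite groups $H_i$. No non-trivial element of $H$ commutes with all its conjugates. So for almost all $i$ the socle of $H_i$ is a direct product of non-abelian simple groups, and has trivial centraliser.

There is a bound on the length of a direct product of non-abelian subgroups in almost all $H_i$. To see this, split such a product into $n$ blocks of length $n$, and let $g_j$ be a product of non-central elements, one from each factor in the $j$-th block. Then
$$|C_{H_i}(g_1,\dots,g_{j-1}):C_{H_i}(g_1,\dots,g_j)|\ge2^n\qquad\text{for all }j\le n,$$
and for unbounded $n$ this contradicts the \Mc-condition.

Hence the number of simple factors of the socle is bounded. Alternating groups of large degree contain long direct powers of $A_5$, and classical groups of large rank contain large alternating groups. So the ultraproduct of the socles is $S=T_1\times\dots\times T_k$, where each $T_j$ is finite or as in Fact \ref{f:Lie}.

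The $T_j$ are permuted by $H$. Take $x\in T_j\setminus\{1\}$. By Fact \ref{f:Lie}(1), the product $P$ of the conjugates of $T_j$ consists of the products of boundedly many $H$-conjugates of $x^{\pm1}$. Likewise $T_j$ consists of the products of boundedly many $P$-conjugates of $x^{\pm1}$. So $T_j$ is definable, and its normaliser has finite index. If $T_j$ were negligible, its elements would have wide centralisers; therefore it is broad.

Put $H_1=\bigcap_jN_H(T_j)$. Then $H_1/S$ embeds into the product of the groups $H_1/T_jC_{H_1}(T_j)$. So we fix $T=T_j$ and $L=H_1/C_{H_1}(T)\le\Aut(T)$, and show that $L/T$ is negligible.

Let $X\le T$ be the centre of a long root subgroup, or for the Suzuki and Ree groups the centre of a maximal unipotent subgroup. It is parametrised by the additive group of a field $F$, over which the field of definition of $T$ has degree at most $3$. By Fact \ref{f:Lie}(2) the subgroup $X$ and the field $F$ are definable, and $F$ is broad because $T$ is. The group $N_T(X)$ and the standard diagonal automorphisms act on $X$ by scalars. The standard field automorphisms act on it semilinearly, through their restrictions to $F$.

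Let $M$ be the definable group of all elements of $N_L(X)$ which act semilinearly on $X$, and let $M_0$ be the kernel of the induced action of $M$ on $F$. By Fact \ref{f:Lie}(3), the subgroup $MT$ has finite index in $L$, and $M_0T/T$ is finite. The group $M/M_0$ is abelian, as $F$ is pseudofinite, and so it is negligible by Theorem \ref{t:aut}. Thus $L/T$ is negligible, and $S$ is wide.
\end{proof}

\begin{theorem}\label{t:psf}
Let $G$ be a pseudofinite dimensional group which is hereditarily \Mc. Then $G$ has a wide subgroup $G_0$, with definable normal subgroups $N\le Z$, such that
\begin{enumerate}
\item $N$ is nilpotent;
\item $Z/N$ is the centre of $G_0/N$, and embeds into a product of at most $\dim(G)$ ultraproducts of finite cyclic groups;
\item $G_0/Z$ is a direct product of finitely many broad definable simple groups of Lie type over pseudofinite fields.
\end{enumerate}
If the dimension is fine, the \Mc-hypothesis is redundant, and $G_0$ has finite index.
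\end{theorem}
\begin{proof}
Take $G_0$ and $N$ from Theorem \ref{t:main}, and let $Z/N$ be the centre of $G_0/N$. A finite abelian group acting freely on a non-trivial abelian group is cyclic, so (2) follows from Theorem \ref{t:main}(1). Now replace $G_0$ by the preimage of the subgroup of $G_0/Z$ given by Proposition \ref{p:socle}. This subgroup is centreless, so $Z/N$ is still the centre.
\end{proof}

\begin{remark}
A broad simple group of Lie type contains a definable copy of $F^3$ for a broad field $F$, so has dimension at least $3$. Hence if $\dim(G)\le2$, then $G_0$ is nilpotent-by-abelian. This sharpens \cite[Corollary 5.2]{Wa}.
\end{remark}

\begin{corollary}
For $G$ as in Theorem \ref{t:psf}, either $G$ has a wide nilpotent subgroup, or there is a broad definable pseudofinite field.
\end{corollary}
\begin{proof}
If $G_0\ne Z$, use Fact \ref{f:Lie}(2). If $G_0=Z$, use Theorem \ref{t:main}(2).
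\end{proof}

\begin{corollary}
Let $G$ be a superrosy group with $\omega^\alpha\cdot n\le\Ut(G)<\omega^\alpha\cdot(n+1)$, where $0<n<\omega$. If $G$ is soluble, it has a definable nilpotent-by-abelian subgroup of rank at least $\omega^\alpha\cdot n$. If $G$ is pseudofinite, it has a definable subgroup $G_0$ of rank at least $\omega^\alpha\cdot n$ with the structure described in Theorem \ref{t:psf}.
\end{corollary}
\begin{proof}
The group $G$ is hereditarily \Mc, and the coefficient of $\omega^\alpha$ is a dimension by Example \ref{e:ranks}. Apply Corollary \ref{c:LKM} or Theorem \ref{t:psf}.
\end{proof}

Our last corollary applies to every asymptotic class of finite groups in the sense of \cite{El}, since its ultraproducts have finite $SU$-rank.

\begin{corollary}
Let $\mathcal C$ be a class of finite groups, possibly with additional structure, all of whose ultraproducts have finite $\Ut$-rank. Then there is $c<\omega$ such that every $G\in\mathcal C$ has a subgroup $G_0$ of index at most $c$, and a normal subgroup $N$ of $G_0$, with the following properties.
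\begin{enumerate}
\item $N$ is nilpotent of class at most $c$.
\item $G_0/N$ is a central product of an abelian group with at most $c$ generators, and of at most $c$ quasisimple groups of Lie type and of Lie rank at most $c$.
\end{enumerate}
\end{corollary}
\begin{proof}
If not, choose a counterexample for every $c$, and form a non-principal ultraproduct. It is a dimensional group for a fine dimension, so Theorem \ref{t:psf} applies. By {\L}o\'s' Theorem, almost all of the chosen groups have subgroups $N\le Z\le G_0$ as in that theorem, with uniform bounds on the index of $G_0$, the class of $N$, the number of generators of $Z/N$, and the number and the ranks of the simple factors of $G_0/Z$. A central extension of a direct product of non-abelian simple groups is the central product of its centre with quasisimple covers of the factors. So almost all of the chosen groups satisfy the conclusion for a single $c$, a contradiction.
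\end{proof}

\end{document}
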